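\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Rea}{\operatorname{Re}}

\title{\bfseries Disk Comparisons for Clusters of Zeros\\ and in Higher Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Wang showed that a Pick or Hopf zero of order $m$ forces sharp disk comparisons for the associated convex domain. We remove the requirement that the zeros coincide. Any $m$ zeros within distance $\rho$ of a point give the same comparisons, and the same fence bounds, with order $me^{-\rho}-O(e^\rho\log m)$; the leading term is optimal. We also extend the sharp comparison to complete maximal surfaces in $\HH^{2,n}$, for every $n$. Seen from a point where the second fundamental form vanishes to order $m$, the asymptotic boundary lies within angle $\pi/(2m+4)$ of a round circle, with equality only for a regular lightlike polygon in $\HH^{2,1}$. For harmonic maps, the sharp radius holds in every target of curvature at least $-1$, without injectivity or convexity. These results follow from a sharp Schwarz lemma for the vortex equation.

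\medskip
\noindent{\em 2020 MR Subject Classification}: Primary 53A15; Secondary 53C43, 53C50, 30C80.
\end{abstract}

\section{Introduction}
Hyperbolic affine spheres, harmonic maps between surfaces, and maximal surfaces in pseudo-hyperbolic space each carry a holomorphic differential. We study how much of the geometry at infinity is determined by the zeros of this differential near a given point.

We consider three settings. In each, $X$ is a connected Riemann surface with a complete conformal metric $I$ and a holomorphic differential of degree $r$, not identically zero. For $p\in X$ and a real number $\kappa\ge3$, we define the \emph{comparison of order $\kappa$ at $p$} as follows.
\begin{enumerate}[leftmargin=2.6em]
\item[(P)] $X$ is the complete hyperbolic affine sphere over a properly convex domain $\Omega\subset\mathbb{RP}^2$, with its Blaschke metric $I$ and Pick differential; $r=3$. The comparison is
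\[
 B_a(0)\subset\Omega\subset B_{1/a}(0),\qquad a=\sqrt{\cos(\pi/\kappa)},
\]
in the affine chart normalized at $p$ (see Section~\ref{sec:prelim}).
\item[(H)] $f:X\to N$ is a harmonic map with positive Jacobian into an oriented surface of curvature $K_N\ge-1$, with its $\partial$-energy metric $I$ and Hopf differential; $r=2$. The comparison is
\[
 B_N\Bigl(f(p),\log\cot\frac{\pi}{2\kappa}\Bigr)\subset f(X).
\]
\item[(M)] $X$ is a spacelike maximal surface in $\HH^{2,n}=\{x\in\R^{2,n+1}:\langle x,x\rangle=-1\}$, with its induced metric $I$ and normal-valued Hopf differential $\II^{2,0}$; $r=2$. Project a null ray of $\partial_\infty X$ to the negative definite space $(T_pX)^\perp\subset\R^{2,n+1}$ and measure its angle with the vector $p$. Let $\tau(p)$ be the largest such angle. It vanishes exactly when $\partial_\infty X$ is the circle bounding the hyperbolic plane tangent to $X$ at $p$. The comparison is
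\[
 \tau(p)\le\frac{\pi}{2\kappa}.
\]
\end{enumerate}

Li and Wang \cite[Theorems~B and~C]{LW} proved that the comparison of order $m+r$ holds at a zero of order $m$ in setting (P), and in setting (H) when $f$ is a diffeomorphism onto a convex domain of $\HH^2$. They identified the regular polygons as the equality cases. From this they deduced the Fence conjecture of Dumas and Wolf \cite{DW} and bounds for higher fences \cite[Theorem~A]{LW}. They also asked whether vanishing orders constrain maximal surfaces in higher codimension.

\subsection{Clusters of zeros}
A multiple zero splits into simple zeros under a generic perturbation, and the estimates of \cite{LW} then drop to the case $m=1$. Our first theorem uses all the zeros near a point, which need not itself be a zero.

\begin{mainthm}\label{thm:cluster}
There is an absolute constant $C$ with the following property. Consider setting \textup{(P)} or \textup{(M)}, or setting \textup{(H)} with $X$ simply connected and $K_N\le0$. Let $z_1,\dots,z_m$, $m\ge2$, be zeros of the differential, each listed at most as often as its multiplicity. For $p\in X$ put
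\[
 \Lambda=\sum_{j=1}^m e^{-d_I(p,z_j)},\qquad
 \kappa=\Lambda-\frac{Cm\log m}{\Lambda}.
\]
If $\kappa\ge3$, then the comparison of order $\kappa$ holds at $p$.

In particular, if $m$ zeros lie within distance $\rho$ of $p$, one may take
\[
 \kappa=me^{-\rho}-Ce^{\rho}\log m
\]
whenever this is at least $3$. In each setting and for each $\rho\ge0$, the coefficient $e^{-\rho}$ of $m$ cannot be increased.
\end{mainthm}

For a convex projective or ideal polygon $P$ with vertices $v_1,\dots,v_n$ and $2\le s\le n-1$, the fence $F_s(P)$ of \cite{LW} is the closed region left after cutting along every diagonal $v_iv_{i+s}$ and discarding the side containing $v_{i+1},\dots,v_{i+s-1}$.

\begin{corollary}\label{cor:fence}
In Theorem~\ref{thm:cluster}, suppose that $\Omega=P$ is a polygon, or that $f$ is a diffeomorphism onto an ideal polygon $P\subset\HH^2$, and regard $p$ as a point of $P$. If $\kappa\ge2s$, then $p\in F_s(P)$, and the Hilbert or hyperbolic distance from $p$ to $\partial F_s(P)$ is at least $\log\cot(s\pi/(2\kappa))$.
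\end{corollary}

\subsection{Higher codimension and variable curvature}
At a single zero we obtain exact constants. The next theorem answers the question of Li and Wang for the Hopf differential $\II^{2,0}$.

\begin{mainthm}\label{thm:maximal}
Let $X\subset\HH^{2,n}$, $n\ge1$, be a complete maximal surface whose second fundamental form vanishes to order at least $m\ge1$ at $p$. Then
\[
 \tau(p)\le\frac{\pi}{2(m+2)}.
\]
Equality holds exactly when $X$ lies in a totally geodesic $\HH^{2,1}$ and is the complete maximal surface with second fundamental form $\Rea(z^m\,dz^2)$ on $\C$, with $p$ at $z=0$. Its boundary is a regular lightlike polygon with $2(m+2)$ vertices.
\end{mainthm}

\begin{mainthm}\label{thm:harmonic}
In setting \textup{(H)}, suppose that the Hopf differential vanishes to order at least $m\ge1$ at $p$. Then every path in $N$ that starts at $f(p)$ and has length less than $\log\cot(\pi/(2(m+2)))$ lifts to a path starting at $p$. In particular, the comparison of order $m+2$ holds at $p$.
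\end{mainthm}

The constant is that of \cite[Theorem~C]{LW}, so it is sharp.

\subsection{A Schwarz lemma for the vortex equation}
Let $r\ge2$ be an integer. Let $I$ be a complete smooth conformal metric on $X$, with curvature $K$ and Laplacian $\Delta$. Let $\mu:X\to[0,1)$ have the form $|z|^j$ times a smooth positive function in a coordinate centered at each point, where the integer $j\ge0$ is the vanishing order. We call $(I,\mu)$ \emph{admissible} if
\begin{equation}\label{eq:vortex}
 K\ge-(1-\mu^2),\qquad \Delta\log\mu\ge-r(1-\mu^2)\quad\text{on }\{\mu>0\}.
\end{equation}
In all three settings, the suitably normalized norm of a differential with a zero gives an admissible pair. Put
\[
 g=(1-\mu^2)I,\qquad \ell=d_g(p,\cdot).
\]

The \emph{model of order $m$} is the complete solution $(I_0,M)$ of the equalities in \eqref{eq:vortex} on $\C$ with $M=|z^m\,dz^r|_{I_0}$. It exists, is unique and hence rotationally symmetric, and has $M<1$ \cite[\S5]{DW}, \cite{Li}. Taking $p=0$, we regard $M$ as a function of $\ell$. It increases from $0$ to $1$ on a finite interval $[0,L)$ (Lemma~\ref{lem:model}), and we set $M=1$ on $[L,\infty)$.

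\begin{mainthm}\label{thm:schwarz}
Let $(I,\mu)$ be admissible, and let $\mu$ vanish to order at least $m\ge1$ at $p$. Then
\[
 \mu\le M(\ell)\quad\text{on }X.
\]
If $\mu/M(\ell)$, extended continuously to $p$, takes the value $1$, then $(I,\mu)$ is isometric to the model near $p$.
\end{mainthm}

This also gives sharp comparisons at points away from the zero; see Corollary~\ref{cor:pointwise}.

\subsection{Method of proof}
The proofs in \cite{LW} count nodal domains of the difference of two graph functions, which requires a scalar equation. Our argument is intrinsic and uses only the inequalities \eqref{eq:vortex}.

The obstacle to a direct maximum principle is that a smaller $\mu$ allows $I$ to be more negatively curved, so the Laplacian comparison for $d_I$ goes the wrong way. For the metric $g$ it goes the right way. The curvature of $g$ contains a positive gradient term, and a suitable test function in the second variation formula shows that $\mu\le M(\ell)$ implies the required bound for $\Delta_g\ell$. A continuity argument then proves Theorem~\ref{thm:schwarz}.

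A first-order inequality converts this bound on $\mu$ into bounds on the boundary. For Theorem~\ref{thm:cluster}, we multiply $\mu$ by the modulus of a quotient of Blaschke products. This trades the cluster for a single zero at $p$. The new pair need not come from a surface, but after a slight rescaling it is admissible.

\subsection{Related work}
The regular models and their radii in settings (P) and (H), the use of polarity, and the passage from disks to fences are taken from \cite{LW}. Examples with simple zeros inside higher fences are obtained by continuity in \cite[\S6]{LW}; Corollary~\ref{cor:fence} gives a quantitative criterion. Hildebrand \cite{Hildebrand} compared Hilbert and Blaschke distances under a uniform bound on the cubic form. Labourie and Toulisse \cite{LT} proved sharp bounds for the curvature and the horofunctions of maximal surfaces without a vanishing assumption. The lightlike polygonal models are due to Tamburelli \cite{Tamburelli}.

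The touching argument follows the pattern of Ahlfors' Schwarz lemma \cite{Ahlfors}, with Calabi's treatment of the cut locus \cite{Calabi}. Applying the second variation formula in a conformally changed metric is an idea of Schoen--Yau \cite{SY} and Fischer-Colbrie \cite{FC}.

We do not know whether the factor $\log m$ in Theorem~\ref{thm:cluster} is needed. We also do not treat cyclic Toda systems of higher rank, or the scalar quartic differential $\langle\II^{2,0},\II^{2,0}\rangle$. The latter cannot replace $\II^{2,0}$ in Theorem~\ref{thm:maximal}: it vanishes identically on the Veronese surface in $\HH^{2,2}$, which is not totally geodesic.

\paragraph{Organization}
Section~\ref{sec:prelim} checks admissibility and studies the model. Section~\ref{sec:schwarz} proves Theorem~\ref{thm:schwarz}, and Section~\ref{sec:single} deduces Theorems~\ref{thm:maximal} and~\ref{thm:harmonic}. Section~\ref{sec:cluster} treats clusters and fences.

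\section{Preliminaries}\label{sec:prelim}
\subsection{The three settings}
\paragraph{Affine spheres.}
In a bounded affine chart, the sphere is parametrized by $-(x,1)/U(x)$, where $U<0$ is convex and vanishes on $\partial\Omega$. The chart is \emph{normalized at $p$} if $p$ lies over $0$ and $U(0)=-1$, $DU(0)=0$, $D^2U(0)=\mathrm{Id}$. Such a chart exists, and $I_p=|dx|^2$ in it \cite[Lemma~3.1]{LW}. Let $A$ be the Pick tensor, that is, the difference of the affine and Levi-Civita connections with an index lowered. Put $\mu=\sqrt2\max_{|V|=1}|A(V,V,V)|$. The Gauss equation and holomorphicity give $K=-(1-\mu^2)$ and $\Delta\log\mu=3K$. By the structure equation, the restriction $\varphi$ of a linear function on $\R^3$ satisfies
\begin{equation}\label{eq:affine-hessian}
 \nabla^2\varphi(V,W)=\varphi\,I(V,W)+A(V,W,\nabla\varphi).
\end{equation}

\paragraph{Harmonic maps.}
Put $\mu=|f_{\bar z}|/|f_z|<1$, computed in conformal coordinates. This is the $I$-norm of the Hopf differential $Q$, and
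\begin{equation}\label{eq:pullback}
 f^*g_N=(1+\mu^2)I+2\Rea Q\ge(1-\mu)^2I.
\end{equation}
The Bochner formula gives $K=K_N(1-\mu^2)$, and holomorphicity gives $\Delta\log\mu=2K$. Since $K_N\ge-1$, the pair is admissible.

\paragraph{Maximal surfaces.}
A complete maximal surface is a real-analytic graph over a disk, and $\langle x,x'\rangle\le-1$ for all $x,x'\in X$; see \cite[\S3]{LTW}. We measure normal vectors with the positive form $-\langle\cdot,\cdot\rangle$. In an orthonormal frame put
\[
 \alpha=\II(e_1,e_1),\qquad\beta=\II(e_1,e_2),\qquad \mu^2=|\alpha|^2+|\beta|^2.
\]
Thus $|\II(V,V)|\le\mu$ for unit $V$. The Codazzi equation makes $\II^{2,0}$ holomorphic, so $\mu$ has the required local form. The Gauss equation is $K=-(1-\mu^2)$, and the Simons identity \cite{Ishihara} reads
\[
 \Delta\mu^2=|\nabla\II|^2-4\mu^2(1-\mu^2)+8|\alpha\wedge\beta|^2.
\]
Let $\alpha_1,\beta_1$ be the corresponding components of $\nabla_{e_1}\II$. Since $\nabla\II$ is symmetric and trace-free, $|\nabla\II|^2=4|\alpha_1+i\beta_1|^2$, and $\mu|\nabla\mu|$ is the modulus of the Hermitian product of $\alpha_1+i\beta_1$ with $\alpha+i\beta$. Hence $|\nabla\II|^2\ge4|\nabla\mu|^2$, and
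\begin{equation}\label{eq:simons}
 \Delta\log\mu\ge-2(1-\mu^2).
\end{equation}
At a point of equality, $\II$ and $\nabla\II$ take values in one normal line.

In settings (P) and (M) we have $K\ge-1$ and $\Delta\mu^2\ge2r\mu^2(\mu^2-1)$. The Cheng--Yau maximum principle gives $\mu\le1$, and the strong maximum principle gives $\mu<1$ as soon as $\mu$ has a zero; see \cite{Li,LT}. These pairs are then admissible.

\subsection{The auxiliary metric and the model}
For an admissible pair put $\chi=\artanh\mu$. Away from the zeros,
\[
 -\tfrac12\Delta\log(1-\mu^2)=\frac{\mu^2}{1-\mu^2}\,\Delta\log\mu+2|\nabla\chi|_I^2.
\]
The formula for the curvature of a conformal metric and \eqref{eq:vortex} therefore give
\begin{equation}\label{eq:g}
 \Delta_g\log\mu\ge-r,\qquad K_g\ge2|\nabla\chi|_g^2-1-r\sinh^2\chi.
\end{equation}

For the model of order $m\ge1$, write
\[
 I_0=d\sigma^2+J^2d\theta^2,\qquad (1-M^2)I_0=d\ell^2+\Phi^2d\theta^2,\qquad\chi_0=\artanh M.
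\]
A dot denotes $d/d\sigma$, and a prime denotes $d/d\ell=\cosh\chi_0\,d/d\sigma$. Equality holds in \eqref{eq:g}, so
\begin{equation}\label{eq:model}
 (\log M)''+\frac{\Phi'}{\Phi}(\log M)'=-r,\qquad
 \frac{\Phi''}{\Phi}=1+r\sinh^2\chi_0-2\chi_0'^2.
\end{equation}

\begin{lemma}\label{lem:model}
The coordinate $\ell$ ranges over a finite interval $[0,L)$, and $M\to1$ as $\ell\to L$. On $(0,L)$ we have $M'>0$ and
\begin{equation}\label{eq:key}
 4(\Phi^2\chi_0')'+r\Phi^2e^{\chi_0}\sinh\chi_0>0.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=1-M^2$ and $\nu=\dot M/M$. The equalities in \eqref{eq:vortex} read $\ddot J=xJ$ and $\frac{d}{d\sigma}(J\nu)=-rxJ$. Hence $J\nu=m-r(\dot J-1)$ is strictly decreasing. If $\nu$ were ever nonpositive, $x$ would increase from then on and $J$ would grow exponentially. Then $\int^\infty d\sigma/J<\infty$, which contradicts the conformal type of $\C$. So $\nu>0$. It follows that $\dot J$ is bounded, which forces the decreasing function $x$ to tend to $0$.

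Since $\dot J>0$, we have $\dot\nu\le-rx$. Multiplying by $2\nu$ and integrating to infinity gives
\[
 \nu^2\ge2r\int_M^1\frac{1-t^2}{t}\,dt=r\bigl(-\log(1-x)-x\bigr)>rx^2\Bigl(\frac12+\frac x3\Bigr).
\]
In particular $\dot\chi_0=M\nu/x\ge M\sqrt{r/2}$, so $L=\int_0^\infty d\sigma/\cosh\chi_0$ is finite.

Finally, $\Phi^2=xJ^2$ and $\Phi^2\chi_0'=J\cdot J\nu\cdot\sinh\chi_0$. Differentiate and discard the positive term containing $\dot J$:
\[
 \frac{d}{d\sigma}(\Phi^2\chi_0')\ge\Phi^2\sinh\chi_0\Bigl(\frac{\nu^2}{x^2}-r\Bigr)
 >-r\Phi^2\sinh\chi_0\Bigl(\frac12-\frac x3\Bigr).
\]
As $x\ge1-M$, the last bracket is at most $(1+M)/4$. Multiplying by $\cosh\chi_0$ and using $(1+M)\cosh\chi_0=e^{\chi_0}$ proves \eqref{eq:key}.
\end{proof}

\section{The Schwarz lemma}\label{sec:schwarz}
Throughout this section, $(I,\mu)$ is admissible and $\mu$ vanishes to order at least $m$ at $p$. Since $M(\ell)$ is asymptotic to a positive multiple of $\ell^m$, the ratio $\mu/M(\ell)$ extends continuously to $p$.

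\subsection{Laplacian comparison}
Suppose for the moment that $\mu\le M(\ell)$ on $X$. A path from $p$ of $g$-length less than $b<L$ has $I$-length at most $b\cosh\chi_0(b)$. By completeness of $I$,
\begin{equation}\label{eq:compact}
 \{\ell\le b\}\text{ is compact for every }b<L.
\end{equation}
Thus every point with $\ell<L$ is joined to $p$ by a minimizing $g$-geodesic.

\begin{lemma}\label{lem:index}
Assume $\mu\le M(\ell)$. Let $\gamma:[0,b]\to X$, $0<b<L$, be a unit-speed minimizing $g$-geodesic from $p$. Put $\eta=\chi_0-\chi\circ\gamma\ge0$ and $\psi=e^\eta\Phi$. Then
\[
 \mathcal I(\gamma):=\frac1{\psi(b)^2}\int_0^b(\psi'^2-K_g\psi^2)\,d\ell
 \le\frac{\Phi'(b)}{\Phi(b)}+2\bigl(1-e^{-2\eta(b)}\bigr)\chi_0'(b).
\]
The inequality is strict unless $\eta\equiv0$.
\end{lemma}

\begin{proof}
The geodesic meets finitely many zeros of $\mu$, and $\eta$ is continuous and piecewise smooth. We have $|\nabla\chi|_g^2\ge(\chi_0'-\eta')^2$ and $\sinh^2\chi_0-\sinh^2\chi=\sinh\eta\,\sinh(\chi_0+\chi)$. By \eqref{eq:g} and \eqref{eq:model},
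\[
 -K_g\le\frac{\Phi''}{\Phi}+4\chi_0'\eta'-2\eta'^2-r\sinh\eta\,\sinh(\chi_0+\chi).
\]
Put $E=e^{2\eta}\Phi\Phi'+2(e^{2\eta}-1)\Phi^2\chi_0'$. Then
\begin{align*}
 \psi'^2-K_g\psi^2
 &\le e^{2\eta}\bigl[(\Phi\Phi')'+2\eta'\Phi\Phi'+4\eta'\Phi^2\chi_0'-\Phi^2\eta'^2
   -r\Phi^2\sinh\eta\,\sinh(\chi_0+\chi)\bigr]\\
 &\le E'-e^\eta\sinh\eta\,\bigl[4(\Phi^2\chi_0')'+r\Phi^2e^\eta\sinh(\chi_0+\chi)\bigr].
\end{align*}
Since $\chi\ge0$,
\[
 e^\eta\sinh(\chi_0+\chi)=\tfrac12(e^{2\chi_0}-e^{-2\chi})\ge e^{\chi_0}\sinh\chi_0.
\]
So the last bracket is positive by \eqref{eq:key}. Integrate, use $E(0)=0$, and divide by $\psi(b)^2$.
\end{proof}

\begin{lemma}\label{lem:touch}
If the maximum of $\mu/M(\ell)$ on $X$ is attained and equals $1$, then $(I,\mu)$ is isometric to the model near $p$.
\end{lemma}

\begin{proof}
We first show that the ratio equals $1$ at $p$. Suppose it equals $1$ at $z\ne p$. Then $b=\ell(z)<L$. Choose $\gamma$ as in Lemma~\ref{lem:index} ending at $z$, so that $\eta(b)=0$. Let $c$ be the unit-speed $g$-geodesic orthogonal to $\gamma$ with $c(0)=z$. Exponentiating the normal field of length $\psi/\psi(b)$ along $\gamma$ gives paths from $p$ to $c(t)$. By the second variation formula,
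\[
 \ell(c(t))\le b+\tfrac12\mathcal I(\gamma)t^2+o(t^2).
\]
Also $\ell(\gamma(b+t))\le b+t$ for small $|t|$, after extending $\gamma$. Now $\log\mu\le\log M(\ell)$ with equality at $z$, and $M$ is increasing. Adding the second derivatives along $\gamma$ and $c$ gives
\[
 -r\le\Delta_g\log\mu(z)\le(\log M)''(b)+\mathcal I(\gamma)(\log M)'(b).
\]
By \eqref{eq:model}, $\mathcal I(\gamma)\ge\Phi'(b)/\Phi(b)$. Lemma~\ref{lem:index} forces $\eta\equiv0$, so the ratio is $1$ along $\gamma$, and hence at $p$.

Near $p$, put $w=\log(\mu/M(\ell))\le0$ and $\eta=\chi_0(\ell)-\chi$. On a small punctured ball $\ell$ is smooth, and the index lemma gives $\Delta_g\ell\le\mathcal I(\gamma)$ for the radial geodesic $\gamma$. Therefore
\begin{equation}\label{eq:w}
 \Delta_gw\ge(\log M)'\Bigl(\frac{\Phi'}\Phi-\Delta_g\ell\Bigr)\ge-4\frac{M'}{M}\chi_0'\eta.
\end{equation}
Here $\eta=O(M-\mu)=O(M|w|)$, and $M'\chi_0'$ is bounded. Thus $\Delta_gw\ge c_0w$ for a constant $c_0>0$. Since $w$ is continuous, this inequality extends weakly across $p$. As $w(p)=0$, the strong maximum principle gives $w\equiv0$ near $p$.

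Now $\eta=0$, and \eqref{eq:w} gives $\Delta_g\ell=\Phi'/\Phi$. Hence $g=d\ell^2+\Phi^2d\theta^2$ in geodesic polar coordinates. Together with $\mu=M(\ell)$, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:schwarz}}
For $0<t<1$ the pair $(I,t\mu)$ is admissible, and the second inequality in \eqref{eq:vortex} is strict. So this pair is nowhere locally isometric to the model. Let $\ell_t$ be the distance from $p$ in the metric $(1-t^2\mu^2)I$. The ratio $t\mu/M(\ell_t)$ is continuous on $[0,1)\times X$ and vanishes for $t=0$.

Fix $t_1<1$. For $t\le t_1$ we have $\ell_t\ge\sqrt{1-t_1^2}\,d_I(p,\cdot)$. Thus, outside a fixed compact set, $M(\ell_t)=1$ and the ratio is less than $1$. If the ratio reached $1$ for some $t\le t_1$, there would be a least such $t$. For that $t$, its maximum would be attained and equal to $1$, contradicting Lemma~\ref{lem:touch}.

Hence $t\mu\le M(\ell_t)$ for all $t<1$. As $t\uparrow1$, $\ell_t$ decreases to $\ell$, so $\mu\le M(\ell)$. The equality statement is Lemma~\ref{lem:touch}.\hfill\qed

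\section{Comparisons from a single zero}\label{sec:single}
Let $m\ge1$ and $k=m+r$.

\subsection{Proof of Theorem~\ref{thm:harmonic}}
Let $r=2$, and let $(I,\mu)$ be any pair as in Theorem~\ref{thm:schwarz}. Let $\gamma$ be a path from $p$ that is not contained in a compact set. By \eqref{eq:compact}, $\ell$ takes every value in $[0,L)$ on $\gamma$. Since $(1-\mu)\,ds_I=e^{-\chi}\,ds_g$,
\begin{equation}\label{eq:length}
 \int_\gamma(1-\mu)\,ds_I\ge\int_0^Le^{-\chi_0}\,d\ell=\int_0^\infty(1-M)\,d\sigma=\log\cot\frac{\pi}{2k}.
\end{equation}
To see the last equality, recall that the model is realized by a harmonic diffeomorphism from $\C$ onto a regular ideal $k$-gon, sending $0$ to the center \cite{HTTW}, \cite[\S4.2]{LW}. A ray from $0$ on which $z^mdz^2$ is negative is fixed by a reflection of the data. It therefore maps into an axis of symmetry of the polygon, with speed $1-M$ by \eqref{eq:pullback}. Its image has finite length and leaves every compact subset of the polygon, so it ends at the midpoint of a side. Its length is thus the inradius $\log\cot(\pi/(2k))$.

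In setting (H), $f$ is a local diffeomorphism. If a path from $f(p)$ does not lift, its maximal partial lift is not contained in a compact set. By \eqref{eq:pullback} and \eqref{eq:length}, the path has length at least $\log\cot(\pi/(2k))$.\hfill\qed

\subsection{A first-order inequality}
In settings (P) and (M) we use continuous functions $y\ge0$, smooth where positive, that satisfy
\begin{equation}\label{eq:first-order}
 |\nabla y|_I\ge\Psi(y,\mu)\ \text{ on }\{y>0\},\qquad
 \Psi(y,\mu)=\begin{cases}(2y^2-1-\mu y)/\sqrt2&\text{in (P)},\\[2pt]
 \sqrt{1+y^2}\,(y-\mu)&\text{in (M)}.\end{cases}
\end{equation}
On an admissible pair, any such function satisfies $y\le1$. Indeed, $\Psi(y,\mu)\ge\Psi(y,1)$, which is positive for $y>1$ and grows quadratically. Starting from a value greater than $1$, $y$ would blow up along a gradient curve of finite length, contradicting completeness. We also note that, for $y\ge0$ and $0\le\mu\le1$,
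\begin{equation}\label{eq:monotone}
 \partial_y\Psi\ge1\quad\text{wherever }\Psi\ge0.
\end{equation}

In setting (P), let $\varphi$ be a linear function positive on $X$, and put $y=|\nabla\log\varphi|/\sqrt2$. For $V=-\nabla\varphi/|\nabla\varphi|$, equation \eqref{eq:affine-hessian} gives
\[
 V(y)=\frac{2y^2-1}{\sqrt2}+yA(V,V,V),
\]
which implies \eqref{eq:first-order}. In the chart normalized at a point $z$, these functions $\varphi$ are the positive multiples of $(1-c\cdot x)/(-U)$ with $c\cdot x<1$ on $\Omega$, and $\sqrt2\,y(z)=|c|$. So if $y(z)\le1/(\sqrt2a)$ for all $\varphi$, then $B_a(0)\subset\Omega$. The conormal sphere has the same pair $(I,\mu)$, and its normalized domain is the polar of $\Omega$ \cite[\S\S3.2--3.3]{LW}. The same bound for that sphere therefore gives $\Omega\subset B_{1/a}(0)$.

In setting (M), let $\xi$ span a ray of $\partial_\infty X$. At $x\in X$ write $\xi=\varphi x+\xi^\top+\xi^\perp$, with $\xi^\top$ tangent and $\xi^\perp$ normal to $X$ in $\HH^{2,n}$. Since $\xi$ is constant and null,
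\[
 \nabla\varphi=-\xi^\top,\qquad\nabla^\perp_V\xi^\perp=-\II(V,\xi^\top),\qquad
 |\xi^\top|^2=\varphi^2+|\xi^\perp|^2.
\]
The function $\varphi=-\langle x,\xi\rangle$ is nonnegative, because $\xi$ is a limit of positive multiples of points of $X$. It is not identically zero and solves $\Delta\varphi=2\varphi$, so it is positive. Put $y=|\xi^\perp|/\varphi$. Differentiating in the direction $\xi^\top/|\xi^\top|$ gives \eqref{eq:first-order}. By definition, $\tan\tau(z)$ is the supremum of $y(z)$ over all $\xi$.

Consequently, the comparison of order $\kappa$ holds at $p$ as soon as every solution of \eqref{eq:first-order} has $y(p)\le y_\kappa$, where
\begin{equation}\label{eq:ykappa}
 y_\kappa=\bigl(2\cos(\pi/\kappa)\bigr)^{-1/2}\ \text{ in (P)},\qquad
 y_\kappa=\tan\frac{\pi}{2\kappa}\ \text{ in (M)}.
\end{equation}

\subsection{The extremal rays}
\begin{lemma}\label{lem:ray}
In settings \textup{(P)} and \textup{(M)}, the solution of
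\[
 \dot Y=\Psi(Y,M),\qquad Y(0)=y_k,
\]
exists for all $\sigma\ge0$, has $\dot Y>0$, and tends to $1$. It is the restriction to a ray of one of the functions $y$ on the surface realizing the model.
\end{lemma}

\begin{proof}
In setting (P), the model is the affine sphere over the regular $k$-gon \cite{DW}. In the chart normalized at the center, the inradius is $a=\sqrt{\cos(\pi/k)}$ \cite[\S3.2]{LW}. Put a side on the line $x_1=a$, and take $\varphi=(1-x_1/a)/(-U)$. The segment from $0$ to the midpoint of this side is fixed by a reflection. Hence it is a geodesic ray of $I_0$, the gradient of $\varphi$ is tangent to it, and its unit tangent $T$ satisfies $A(T,T,T)=\pm M/\sqrt2$. Put $Y=-\dot\varphi/(\sqrt2\varphi)$. Then $Y(0)=y_k$. Moreover $Y\ge0$, because $-U$ is concave and vanishes at the end of the segment.

In setting (M), the model is realized by the surface in $\HH^{2,1}$ with induced metric $I_0$ and second fundamental form $\Rea(z^mdz^2)$. Its boundary is a lightlike polygon with $2k$ vertices \cite{Tamburelli}. Seen from the center, this boundary is the graph of a signed angle $b(\theta)$ over the unit circle of the tangent plane. The function $b$ is piecewise linear, with slopes $\pm1$ and $2k$ corners. The symmetries $z\mapsto\bar z$ and $z\mapsto e^{i\pi/k}z$ give $b(-\theta)=b(\theta)$ and $b(\theta+\pi/k)=-b(\theta)$. So the corners are at the multiples of $\pi/k$, and $|b(0)|=\pi/(2k)$. Let $\xi$ be the vertex over $\theta=0$. By symmetry, the nowhere vanishing field $\xi^\top$ points outward along the positive real ray. Write $\xi^\perp=Y\varphi\,\mathbf n$ there, with the unit normal $\mathbf n$ chosen so that $Y(0)=y_k$.

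In both cases $|Y|=y\le1$, and the structure equations give $\dot Y=\Psi(Y,\pm M)$ with a constant sign. The minus sign would give $\dot Y\ge\Psi(y_k,0)>0$, contradicting boundedness. So $\dot Y=\Psi(Y,M)$.

At a zero of $\dot Y$ we would have $\ddot Y=\partial_\mu\Psi\cdot\dot M<0$, so $\dot Y$ would be negative from then on. Then $Y$ would decrease to a limit $Y_\infty<1$, nonnegative in setting (P). This gives $\dot Y\to\Psi(Y_\infty,1)<0$, again contradicting boundedness. Hence $\dot Y>0$. The limit of $Y$ is a positive zero of $\Psi(\cdot,1)$, so it equals $1$.
\end{proof}

We now regard $Y$ as a function of $\ell$, equal to $1$ on $[L,\infty)$. On $[0,L)$ it satisfies $Y'=\Psi(Y,M)/\sqrt{1-M^2}$.

\begin{proposition}\label{prop:transport}
Let $(I,\mu)$ be as in Theorem~\ref{thm:schwarz}, with $r=3$ or $r=2$, and let $y$ satisfy the corresponding inequality \eqref{eq:first-order}. Then $y\le Y(\ell)$ on $X$. If $y(p)=y_k$, then $(I,\mu)$ is isometric to the model near $p$.
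\end{proposition}

\begin{proof}
For $0\le y\le1$, the function $\Psi$ is affine in $\mu$ and $\Psi(y,1)\le0$. So $\Psi(y,\mu)/(1-\mu)$ is nonincreasing in $\mu$. It follows that
\begin{equation}\label{eq:decreasing}
 \mu\longmapsto\frac{\Psi(y,\mu)}{\sqrt{1-\mu^2}}
 \quad\text{is strictly decreasing as long as it is positive.}
\end{equation}
Suppose $y-Y(\ell)$ is positive somewhere. Since $y\le1$ and $Y\to1$, \eqref{eq:compact} shows that it attains a positive maximum at a point with $\ell<L$. There $|\nabla y|_g\le Y'(\ell)$, because $\ell$ is $1$-Lipschitz for $g$. But Theorem~\ref{thm:schwarz}, \eqref{eq:monotone} and \eqref{eq:decreasing} give
\[
 |\nabla y|_g\ge\frac{\Psi(y,\mu)}{\sqrt{1-\mu^2}}\ge\frac{\Psi(y,M(\ell))}{\sqrt{1-M(\ell)^2}}>Y'(\ell),
\]
a contradiction.

Now let $y(p)=y_k$, and suppose the pair is not isometric to the model near $p$. Let $\gamma$ be the gradient curve of $y$ from $p$, with unit $g$-speed. By Theorem~\ref{thm:schwarz}, $\mu(\gamma(t))<M(t)$ for small $t>0$. By \eqref{eq:decreasing}, $y\circ\gamma$ is then a strict supersolution of the equation for $Y$, with the same initial value. Thus $y(\gamma(t))>Y(t)\ge Y(\ell(\gamma(t)))$, which we have just excluded.
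\end{proof}

\begin{corollary}\label{cor:pointwise}
Suppose the differential vanishes to order at least $m$ at $p$, and let $z\in X$ be arbitrary. In setting \textup{(P)}, the chart normalized at $z$ satisfies
\[
 B_a(0)\subset\Omega\subset B_{1/a}(0),\qquad a=\frac1{\sqrt2\,Y(\ell(z))}.
\]
In setting \textup{(M)}, $\tan\tau(z)\le Y(\ell(z))$. For each value of $\ell(z)$ in $[0,L)$, the constant $Y(\ell(z))$ is optimal.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:transport} to the functions $y$ constructed above. Optimality follows from Lemma~\ref{lem:ray}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:maximal}}
If $\II\equiv0$, then $\tau(p)=0$. Otherwise the inequality is Corollary~\ref{cor:pointwise} at $z=p$, and the model attains it.

Suppose equality holds. By Proposition~\ref{prop:transport}, $(I,\mu)$ agrees with the model near $p$, so \eqref{eq:simons} is an equality there. On a small disk near $p$ without zeros, $\II$ and $\nabla\II$ take values in one normal line field, which is therefore parallel. This line, the tangent plane and the position vector span a constant subspace $\R^{2,2}$. By analyticity, $X$ lies in the corresponding $\HH^{2,1}$.

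Near $p$, the Hopf differentials of $X$ and of the model now have the same modulus. They differ by a constant phase, which a rotation removes. The two surfaces are thus congruent near $p$, and globally congruent because both are entire analytic graphs.\hfill\qed

\section{Clusters of zeros and fences}\label{sec:cluster}
Assume the hypotheses of Theorem~\ref{thm:cluster}, with $C\ge300$ and $\kappa\ge3$. Then $X$ is simply connected and $-1\le K\le0$. Put $d=d_I(p,\cdot)$, and define $R$ by
\[
 e^R=\frac{\Lambda}{100\log m}.
\]
We have $m^2\ge\Lambda^2\ge Cm\log m$. In particular $m/\log m\ge C$, so we can make $m$ as large as we wish by increasing $C$. These inequalities also give
\[
 1\le R\le\log m-1,\qquad me^{-R}\le\Lambda/3.
\]
Let $m'$ be the largest integer less than $\Lambda-me^{-R}$. Then $m\ge m'\ge\max(\kappa,\Lambda/3)$.

\subsection{Moving the zeros}
\begin{lemma}\label{lem:move}
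Put $\varepsilon=m^{-7}$, $D=B_I(p,R)$ and $\widetilde I=I/(1-\varepsilon^2)$. Then $\mu\le\varepsilon$ on $\overline D$. Moreover, there is an admissible pair $(\widetilde I,\widetilde\mu)$ such that $\widetilde\mu=\mu$ outside $D$, $\widetilde\mu\le\varepsilon$ in $D$, and $\widetilde\mu$ vanishes to order at least $m'$ at $p$.
\end{lemma}

\begin{proof}
For $\varrho>0$, let $\zeta$ be a conformal map of $B_I(p,\varrho)$ onto the unit disk with $\zeta(p)=0$. Since $K\ge-1$, the function $\log\tanh(d/2)$ is superharmonic away from $p$. The maximum principle gives $|\zeta|\le\tanh(d/2)/\tanh(\varrho/2)$, and hence
\begin{equation}\label{eq:zeta}
 \frac{1-|\zeta|}{1+|\zeta|}\ge e^{-d}-e^{-\varrho}\ge(\varrho-d)e^{-\varrho}.
\end{equation}
Let $G$ be the sum of the Green functions of this ball with poles at those $z_j$ that lie in it. With $\zeta_j=\zeta(z_j)$, the inequality $-\log t\ge(1-t^2)/2$ gives
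\[
 \log\left|\frac{1-\bar\zeta_j\zeta}{\zeta-\zeta_j}\right|
 \ge\frac{1-|\zeta|^2}{2}\cdot\frac{1-|\zeta_j|}{1+|\zeta_j|}.
\]
For the remaining zeros, $e^{-d(z_j)}-e^{-\varrho}\le0$. So \eqref{eq:zeta} yields
\begin{equation}\label{eq:green}
 G\ge\tfrac12(1-|\zeta|^2)(\Lambda-me^{-\varrho}).
\end{equation}
Since $K\le0$, we have $\Delta d^2\ge4$. Thus $\log\mu+G-\frac r4(\varrho^2-d^2)$ is subharmonic on the ball. As $r\le3$, for $\varrho\le\log m$ we obtain
\begin{equation}\label{eq:jensen}
 \log\mu+G\le\max_{d=\varrho}\log\mu+\tfrac32(\varrho-d)\log m.
\end{equation}

First take $\varrho=R+1$. By \eqref{eq:zeta} and \eqref{eq:green},
\[
 G\ge\tfrac14\Lambda e^{-\varrho}(\varrho-d)\ge9(\varrho-d)\log m.
\]
Together with \eqref{eq:jensen} and $\mu<1$, this gives $\mu\le\varepsilon$ on $\overline D$.

Now take $\varrho=R$, and put $Z_0=G+m'\log|\zeta|$ on $D$. By \eqref{eq:zeta},
\[
 m'\log|\zeta|\le-m'e^{-R}(R-d)\le-33(R-d)\log m.
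\]
So \eqref{eq:jensen} gives $\mu e^{Z_0}\le\varepsilon$ in $D$.

As a function of $\zeta$, $Z_0$ is harmonic near the unit circle and vanishes on it. Its inward derivative there is positive, by \eqref{eq:green} and the choice of $m'$. Hence, for small $\delta>0$, one component of $\{0<Z_0\le3\delta\}$ is a collar of $\partial D$. Choose a smooth convex function $\Theta$ with $\Theta(t)=0$ for $t\le\delta$ and $\Theta(t)=t-2\delta$ for $t\ge3\delta$. Define $Z=0$ outside $D$, $Z=\Theta(Z_0)$ on the collar, and $Z=Z_0-2\delta$ on the rest of $D$. Then $Z\le Z_0$ in $D$, and $Z$ is smooth and subharmonic away from $p$ and the $z_j$.

Put $\widetilde\mu=\mu e^Z$. The poles of $e^G$ are cancelled by zeros of $\mu$. So $\widetilde\mu$ has the required local form, vanishes to order at least $m'$ at $p$, and is at most $\varepsilon$ in $D$. Outside $D$, enlarging $I$ by a constant factor preserves \eqref{eq:vortex}. In $D$,
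\[
 K_{\widetilde I}\ge-(1-\varepsilon^2)\ge-(1-\widetilde\mu^2),\qquad
 \Delta_{\widetilde I}\log\widetilde\mu\ge-r(1-\varepsilon^2)\ge-r(1-\widetilde\mu^2).
\]
Thus $(\widetilde I,\widetilde\mu)$ is admissible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cluster}}
Since $m'\ge\kappa$, it suffices to prove the comparison of order $m'$. We apply Section~\ref{sec:single} to $(\widetilde I,\widetilde\mu)$. This gives order $m'+r$, up to errors that the extra $r$ will absorb.

In setting (H), we have $(1-\mu)\,ds_I\ge(1-2\varepsilon)(1-\widetilde\mu)\,ds_{\widetilde I}$ everywhere. By \eqref{eq:pullback} and \eqref{eq:length}, a path from $f(p)$ that does not lift has length at least
\[
 (1-2\varepsilon)\log\cot\frac{\pi}{2(m'+2)}\ge\log\cot\frac{\pi}{2m'}.
\]
This inequality holds for large $m$, because the two logarithms differ by at least a constant times $1/m$, while the error is $O(m^{-7}\log m)$.

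In settings (P) and (M), let $y$ satisfy \eqref{eq:first-order} for $(I,\mu)$. We have $|\mu-\widetilde\mu|\le\varepsilon$, and both $|\Psi|$ and $|\partial_\mu\Psi|$ are at most $\sqrt2$ on $[0,1]^2$. Hence
\[
 |\nabla y|_{\widetilde I}\ge\Psi(y,\widetilde\mu)-3\varepsilon.
\]
The function $\widetilde y=\max(y-3\varepsilon,0)$ then satisfies \eqref{eq:first-order} for $(\widetilde I,\widetilde\mu)$. This is trivial where $\Psi(\widetilde y,\widetilde\mu)\le0$, and follows from \eqref{eq:monotone} elsewhere. Proposition~\ref{prop:transport} gives
\[
 y(p)\le y_{m'+r}+3m^{-7}\le y_{m'}
\]
for large $m$, since $y_{m'}-y_{m'+r}$ is at least a constant times $m^{-3}$ by \eqref{eq:ykappa}. This proves the comparison.

If the zeros lie within distance $\rho$ of $p$, then $\Lambda\ge me^{-\rho}$. The second statement follows because $\kappa$ increases with $\Lambda$.

For optimality, fix $\rho$ and take the model of order $m\to\infty$. Place $p$ at $\sigma=\rho$ on the ray used in \eqref{eq:length} or in Lemma~\ref{lem:ray}. All $m$ zeros are at distance $\rho$ from $p$. Lemma~\ref{lem:move}, applied at the center, gives $M\le m^{-7}$ for $\sigma\le\rho$. In setting (H), the distance from $f(p)$ to the boundary of the image is therefore at most $\log(2me^{-\rho}/\pi)+o(1)$. In the other settings, linearizing $\dot Y=\Psi(Y,M)$ at the nonnegative zero of $\Psi(\cdot,0)$ gives, at $\sigma=\rho$,
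\[
 \sqrt2\,Y-1\sim\frac{\pi^2e^{2\rho}}{4m^2}\ \text{ in (P)},\qquad
 Y\sim\frac{\pi e^{\rho}}{2m}\ \text{ in (M)}.
\]
In each case, a comparison of order $\kappa$ at $p$ requires $\kappa\le(1+o(1))\,me^{-\rho}$.\hfill\qed

\subsection{Proof of Corollary~\ref{cor:fence}}
Use the chart normalized at $p$, or the Klein disk centered at $p$. Theorem~\ref{thm:cluster} gives $B_a(0)\subset P\subset B_b(0)$ with $a/b=\cos(\pi/\kappa)$, where $b=1$ in the hyperbolic case. By \cite[Lemma~5.1]{LW}, these inclusions and $s\pi/\kappa\le\pi/2$ imply that $F_s(P)$ contains the closed disk of radius $b\cos(s\pi/\kappa)$ about $0$. The Hilbert or hyperbolic distance from $0$ to $x\in P$ is at least $\artanh(|x|/b)$. The distance to $\partial F_s(P)$ is therefore at least
\[
 \artanh\cos\frac{s\pi}{\kappa}=\log\cot\frac{s\pi}{2\kappa},
\]
as claimed.\hfill\qed

\end{document}
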